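\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Kl}{K_{\mathrm{low}}}
\newcommand{\Kh}{K_{\mathrm{high}}}
\newcommand{\Km}{K_{\max}}
\newcommand{\hs}{h_{\mathrm{sink}}}
\newcommand{\hd}{h_{\mathrm{sad}}}

\begin{document}

\title{Community consistency sets the stability transition window of
power-grid nodes through their effective coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A power grid should return to synchrony after one of its nodes is disturbed.
The probability that it does so, the node's basin stability, rises from zero to
one over a window of coupling strengths. Kim, Lee and Holme observed in
simulations that this window is wide for nodes of low community consistency
$\Phi$. We turn this correlation into proven laws for grids made of two large,
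well-connected communities. The window of a node in the core of a community
shrinks to a point. A node with $k$ links on the interface has a window
determined by the threshold $\kappa$ of a driven pendulum. When many lines join
the communities, we obtain its limiting width in closed form. The width decreases
with $\Phi$, but consistency moves the upper edge by a factor of at most
$\sqrt2$. When the node is the only connection, the upper edge is
$\kappa/(k\sqrt\Phi)$, up to an explicit relative error that vanishes at weak
damping, and it is unbounded for $\Phi=0$. The reason is that a rotating node
pushes the two communities toward antiphase, where its own links cancel.
An example shows that consistency alone does not order the windows of nodes of
different degree.
\end{abstract}

\section{Introduction}

The generators and loads of an alternating-current grid must share a common
frequency. Their dynamics is often described by phase oscillators with
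inertia~\cite{Filatrella}, and their robustness by basin stability, the fraction
of perturbations of one node after which synchrony
returns~\cite{Menck13,Menck14}. Since this fraction is expensive to compute,
much effort has gone into predicting it from the
topology~\cite{Menck14,Schultz,Nitzbon}, recently with machine
learning~\cite{Nauck}.

Kim, Lee and Holme~\cite{KLH} followed basin stability as the coupling strength
varies. In the Chilean grid, most nodes had a very narrow transition window, and
the width was negatively correlated with community consistency ($r=-0.581$).
Later numerical studies catalogued transition curves on small
motifs~\cite{Blocks,Multi}. Ref.~\cite{Gate} found that large power and a
gatekeeper position both increase instability, and that the transition curves
of gatekeepers remain low over a long range of couplings. Analytical work has
treated a node attached to an infinite bus bar~\cite{Menck14}, two synchronized
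clusters~\cite{Belykh}, and, by averaging and linear response, a solitary node
in resonance with a network~\cite{Niehues}. To our knowledge, none of this work
derives the window from the community structure.

We do so here for the full nonlinear dynamics, in the limit of large
communities. We use the established idea that strongly connected areas move as
rigid bodies~\cite{Chow}. The window depends on the fate of every perturbation,
including rare ones, so we need this reduction to hold for all time. We then
find that the window of an interface node is governed by the modulus of the sum
of its neighbors' phasors. At a given degree and phase lag between the
communities, this modulus is a function of community consistency alone. The
paper contains no simulations.

\section{Methods}

\subsection{The dynamical model and the transition window}

As in Ref.~\cite{KLH}, the phases obey
\begin{equation}\label{swing}
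\ddot\theta_j=P_j-\alpha\dot\theta_j-K\sum_l A_{jl}\sin(\theta_j-\theta_l),
\qquad \sum_jP_j=0,
\end{equation}
where $A$ is the adjacency matrix, $P_j$ the net power, $\alpha>0$ the damping
and $K$ the coupling strength. To perturb node $i$, we draw
$(\theta_i,\dot\theta_i)$ uniformly from $[-\pi,\pi]\times[-\Omega,\Omega]$ and
start the other nodes in the synchronous state. The basin stability $B_i(K)$ is
the probability that all frequencies tend to zero. We use exact convergence in
place of a numerical tolerance. The coupling ranges over $[0,\Km]$, where $\Km$
is fixed but arbitrary, and
\[
\Kl=\inf\{K:B_i>0\},\qquad \Kh=\sup\{K:B_i<1\},\qquad \Delta K=\Kh-\Kl .
\]

We will repeatedly use the following fact: \emph{if all phase differences,
followed continuously in time, stay bounded, then the grid resynchronizes}.
Indeed, the energy
$\frac12|\dot\theta|^2-K\sum_{j<l}A_{jl}\cos(\theta_j-\theta_l)-P\cdot\theta$
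is then bounded below, and its derivative is $-\alpha|\dot\theta|^2$. Since
$\dot\theta$ and $\ddot\theta$ are bounded, $\dot\theta\to0$.

\subsection{Two-community power grids}\label{grids}

We consider grids with two communities $C_1,C_2$ of $n$ members each, and let
$n\to\infty$. The communities may be any graphs whose algebraic connectivity
(second Laplacian eigenvalue) is at least $\lambda$, where
$\lambda/\sqrt n\to\infty$. Cliques have $\lambda=n$, the largest possible
value. The powers $P_j$, and the number of links from any member to the outside
of its community, are bounded independently of $n$. The net power of $C_\nu$ is
$F_\nu$, and $m$ \emph{tie lines} join the communities directly.

There is also a fixed finite set of mutually nonadjacent \emph{interface nodes}.
Such a node has a fixed power, $k_1$ links to $C_1$ and $k_2$ links to $C_2$,
and degree $k=k_1+k_2$. A \emph{core node} is a member adjacent to all other
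members of its community and to no interface node. If the communities are
cliques, all but a bounded number of nodes are core nodes.

The community consistency of Ref.~\cite{KLH} is the average of $(1-2p_{ij})^2$
over $j\ne i$, where $p_{ij}$ is the probability that a detection algorithm
groups $i$ with $j$. Suppose that the algorithm recovers $C_1$ and $C_2$ and
gives each interface node the label of a uniformly chosen neighbor. The
consistency then tends to $1$ for members, and for an interface node to
\begin{equation}\label{Phi}
\Phi=\left(\frac{k_1-k_2}{k}\right)^2 .
\end{equation}
We state our results in terms of this number. Another rule may choose $C_1$ with
probability $q(k_1/k)$, where $q$ is nondecreasing and $q(1-s)=1-q(s)$, as in
majority voting with random ties. Its limiting consistency $(1-2q)^2$ is a
nondecreasing function of~\eqref{Phi}, so a node that it rates as less
consistent also has a smaller $\Phi$.

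We study two kinds of interface, each with a critical coupling $K_c<\Km$.

\emph{Meshed grids.} Here $m\to\infty$, $m/\lambda\to0$ and $F_1/m\to K_c>0$.
For $K\ge K_c$ put $\varphi^\circ=\arcsin(K_c/K)$. We assume that
$K_c\sqrt{k_1^2+k_2^2}>|P_j|$ for each interface node $j$, so that the tie lines
are the bottleneck.

\emph{Gatekeeper grids.} Here $m=0$ and there is one interface node, the
gatekeeper, with $k_1,k_2\ge1$. The numbers $F_1,F_2$ are fixed, with
$F_1/k_1\ne F_2/k_2$. The gatekeeper has power $P=-F_1-F_2$, and we assume that
its threshold $\kappa$, defined below, exceeds $|P|$. This holds for $P\neq0$
and weak damping. We put $K_c=\max_\nu|F_\nu|/k_\nu$ and, for $K>K_c$,
\[
a_\nu=Kk_\nu,\qquad c_\nu=\sqrt{a_\nu^2-F_\nu^2},\qquad
\varphi^\circ=\arcsin\frac{F_1}{a_1}-\arcsin\frac{F_2}{a_2}.
\]
By reversing all signs and exchanging the communities if necessary, we take
$P>0$ and $\varphi^\circ\in(0,\pi)$.

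Let $\delta>0$. If $K<K_c-\delta$ and $n$ is large, the net power of one
community exceeds the capacity of its outgoing links. Summing~\eqref{swing} over
that community shows that its mean frequency cannot tend to zero, so $B_i=0$ for
every node. For $K>K_c+\delta$, Lemma~\ref{state} provides a stable synchronous
state, so $B_i>0$. Therefore
\begin{equation}\label{low}
\Kl\to K_c\quad\text{for every node}.
\end{equation}
Conventions in the shrinking range around $K_c$ do not affect any limit. Below,
$O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They are uniform in time and for
$K$ in compact subsets of $(K_c,\Km]$.

\subsection{Basin stability transition of a pendulum}

A node attached to an infinite bus bar with coupling $R$ obeys
\begin{equation}\label{pend}
\ddot y+\alpha\dot y+R\sin y=P .
\end{equation}
By symmetry take $P\ge0$. For $R>P$ there are a sink and a saddle, with
$\sin y=P/R$ and $R\cos y=\pm\sqrt{R^2-P^2}$. The phase portrait on the cylinder
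is classical~\cite{Tricomi,Andronov,Levi}. There is a continuous function
$P_c(R)$, equal to $R$ up to a constant multiple of $\alpha^2$ and smaller than
$R$ beyond it, with $P_c\sim4\alpha\sqrt R/\pi$ as $\alpha/\sqrt R\to0$, such
that the following hold.
\begin{itemize}
\item[(P1)] For $P>P_c$ there is a unique rotating cycle. It lies in $\dot y>0$,
is exponentially stable and attracts all orbits above it. If also $P<R$, it
attracts the forward unstable branch of the saddle, and almost every orbit tends
to the sink or the cycle.
\item[(P2)] For $P<P_c$ every orbit tends to an equilibrium, and almost every
orbit to the sink. The only nonconstant orbits with velocity bounded for all
positive and negative times are the two unstable branches of the saddle. Both
end at the sink.
\item[(P3)] For $P=P_c<R$ there is a homoclinic loop. As the parameters approach
such a point, the cycle tends to the loop and its period diverges.
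\end{itemize}
We need a threshold in $R$ at fixed $\alpha$ and $P$, so we verify that $P_c$ is
monotone.

\begin{lemma}
$P_c(R)$ is strictly increasing.
\end{lemma}
\begin{proof}
It suffices to treat the range $P_c<R$. On the loop, $y$ increases from
$\beta-\pi$ to $\beta+\pi$, where $\beta=-\arcsin(P/R)$. Let
$w(y)=e^{\alpha t(y)}$, an increasing function. Melnikov's formula~\cite{GH}
gives $P_c'(R)=\int w\sin y\,dy\big/\int w\,dy$. These integrals converge because
the stable eigenvalue of the saddle is less than $-\alpha$.
Differentiating~\eqref{pend} gives
$\frac{d}{dt}(e^{\alpha t}\ddot y)=-Re^{\alpha t}\dot y\cos y$, so
$\int w\cos y\,dy=0$. Hence
\[
\cos\beta\int w\sin y\,dy=\int w\sin(y-\beta)\,dy
=\int_0^\pi[w(\beta+s)-w(\beta-s)]\sin s\,ds>0,
\]
and $\cos\beta>0$.
\end{proof}

Define $\kappa$ by $P_c(\kappa)=|P|$. The cycle exists exactly for $R<\kappa$,
and
\begin{equation}\label{kappa}
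\kappa\sim\frac{\pi^2P^2}{16\alpha^2}\qquad(\alpha\to0,\ P\ne0).
\end{equation}
Let $b(R)$ be the basin stability of~\eqref{pend}. It equals $1$ for $R>\kappa$.
On the cycle $\int_0^{2\pi}\dot y\,dy=2\pi P/\alpha$, so the cycle meets the line
$\dot y=P/\alpha$. Thus $b(R)<1$ for $R<\kappa$ whenever $\Omega>|P|/\alpha$.

In a grid the pendulum is perturbed, and its parameter drifts:
\begin{equation}\label{slow}
\ddot x+\alpha\dot x=P-\operatorname{Im}\bigl(\overline{Z(t)}e^{\ii x}\bigr)+e(t),
\qquad |e|,|\dot Z|\le\varepsilon .
\end{equation}
The \emph{frozen} system, with $e=0$ and constant $Z\in\mathbb C$,
is~\eqref{pend} with $R=|Z|$ and $y=x-\arg Z$.

\begin{lemma}\label{robust}
Let $\mathcal Z\subset\mathbb C$ be compact and let $\eta>0$.

(i) Let $\mathcal A(Z)$ be the sink, if $|Z|>|P|$ on $\mathcal Z$, or the cycle,
if $|Z|<\kappa$ on $\mathcal Z$. Let $\mathcal C$ be a compact set of triples
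$(x,\dot x,Z)$ with $Z\in\mathcal Z$ and $(x,\dot x)$ in the basin of
$\mathcal A(Z)$. There are $\varepsilon,t_0>0$ such that every solution
of~\eqref{slow} starting in $\mathcal C$ is within $\eta$ of $\mathcal A(Z(t))$
for $t\ge t_0$, as long as $Z$ stays in $\mathcal Z$.

(ii) If $|Z|>\kappa$ on $\mathcal Z$, there is $\varepsilon>0$ such that every
solution with $Z(t)\in\mathcal Z$ for all $t$ eventually stays within $\eta$ of
the sink, or eventually stays within $\eta$ of the saddle.
\end{lemma}
\begin{proof}
(i) By exponential stability and compactness there are $r,t_1,t_0>0$ with two
properties. Frozen orbits starting within $r$ of $\mathcal A(Z)$ stay within
$\eta/2$ of it and are within $r/2$ at time $t_1$. Frozen orbits starting in
$\mathcal C$ are within $r/2$ at time $t_0$. On intervals of length $t_0$ or
$t_1$, Gronwall's inequality puts the true orbit within $O(\varepsilon)$ of the
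frozen one. For small $\varepsilon$ the true orbit is therefore within $r$ at the
times $t_0,t_0+t_1,t_0+2t_1,\dots$, and within $\eta$ in between.

(ii) Suppose there are counterexamples with $\varepsilon\to0$. By the argument
for (i), they never come within $r$ of the sink. They are also at distance at
least $\eta$ from the saddle at arbitrarily late times. Their velocities
eventually obey a common bound. Shift sufficiently late such times to zero and
extract a locally uniform limit. It is a frozen orbit, defined for all real times
with bounded velocity, which is not the saddle and does not approach the sink.
This contradicts (P2).
\end{proof}

\section{Results}

\subsection{Rigidity of the communities}\label{rigid}

For a graph with algebraic connectivity at least $\lambda$, let
$U(z)=\sum_{\text{edges}}[1-\cos(z_j-z_l)]$ on vectors of mean zero, with the
Euclidean norm. On the ball $|z|\le\frac12$ every cosine exceeds $\frac12$, so
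the Hessian of $KU$ is at least $\sigma=K\lambda/2$. Consequently, if $g$ has
mean zero and $|g|<\sigma/2$, then $K\nabla U(z)=g$ has a unique solution in the
ball. It depends continuously on $g$, and $|z|\le|g|/\sigma$.

\begin{lemma}\label{stiff}
Let $\sigma\ge\alpha^2$ and $|z^*|\le\frac14$. Suppose that
$\ddot z+\alpha\dot z+K\nabla U(z)=K\nabla U(z^*)+g(t)$, with $z(0)=z^*$ and
$\dot z(0)=0$, and that $|g|\le G$ while $|z|\le\frac12$. If
$8G/(\alpha\sqrt\sigma)<\frac14$, then $|z-z^*|\le8G/(\alpha\sqrt\sigma)$ for
all $t\ge0$.
\end{lemma}
\begin{proof}
Put $u=z-z^*$ and $W(u)=K[U(z)-U(z^*)-\nabla U(z^*)\cdot u]$. In the ball,
convexity gives $u\cdot\nabla W\ge W\ge\sigma|u|^2/2$. The standard modified
energy $V=\frac12|\dot u+\frac\alpha2u|^2+\frac{\alpha^2}8|u|^2+W$ satisfies
$V\le2(|\dot u|^2+W)$ and
\[
\dot V=g\cdot\bigl(\dot u+\tfrac\alpha2u\bigr)
-\tfrac\alpha2\bigl(|\dot u|^2+u\cdot\nabla W\bigr)
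\le G\sqrt{2V}-\tfrac\alpha4V .
\]
Since $V(0)=0$, we get $\sqrt V\le4\sqrt2\,G/\alpha$. So
$|u|\le\sqrt{2V/\sigma}\le8G/(\alpha\sqrt\sigma)$, and $z$ never reaches the
boundary of the ball.
\end{proof}

Let $\varphi_\nu$ be the mean phase of $C_\nu$, and let $z^\nu$ be the vector of
deviations from it. Put $\varphi=\varphi_1-\varphi_2$. For an interface node $j$,
with link numbers $k_1,k_2$, put
\begin{equation}\label{Z}
x_j=\theta_j-\tfrac12(\varphi_1+\varphi_2),\qquad
Z_j(\varphi)=K\bigl(k_1e^{\ii\varphi/2}+k_2e^{-\ii\varphi/2}\bigr).
\end{equation}
Expanding the modulus gives the identity through which consistency enters the
dynamics:
\begin{equation}\label{key}
|Z_j(\varphi)|=Kk\sqrt{\cos^2(\varphi/2)+\Phi\sin^2(\varphi/2)} .
\end{equation}

\begin{lemma}\label{state}
For $K>K_c$ and large $n$ there is an equilibrium with $|z^\nu|=o(1)$,
$\varphi=\varphi^\circ+o(1)$, and each $x_j$ within $o(1)$ of the sink of
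$Z_j(\varphi^\circ)$. Up to a common rotation, it is the only equilibrium near
this profile, and it is asymptotically stable.
\end{lemma}
\begin{proof}
The powers and external forces on a community form a vector of norm
$O(\sqrt n)$. The mean-zero part of the equilibrium equations can therefore be
solved for $z^\nu$, with $|z^\nu|=O(\sqrt n/\lambda)=o(1)$, when the external
forces are regarded as given. Up to continuous errors of size $o(1)$, the
remaining independent equations are $K\sin\varphi=K_c$ and
$P_j=\operatorname{Im}(\overline{Z_j}e^{\ii x_j})$ in a meshed grid, and
$F_\nu+a_\nu\sin(\theta_i-\varphi_\nu)=0$, $\nu=1,2$, in a grid with gatekeeper
$i$. The stated profile is a nondegenerate solution of the equations without
errors. Evaluate the external forces and the errors at a given configuration and
solve. This defines a continuous map of a product of balls of radius $o(1)$ into
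itself, and Brouwer's theorem gives an equilibrium.

The Hessian of the potential is
$K\sum_{\text{edges}}\cos(\theta_j-\theta_l)(u_j-u_l)^2$. Near the profile, all
its weights are positive in a gatekeeper grid. In a meshed grid, the weights of
the internal edges and tie lines are bounded below by a positive constant. Call
their contribution $Q$. The spectral gap and an average over the tie lines give
$(u_l-u_{l'})^2\le C(\lambda^{-1}+m^{-1})Q$ for any two members $l,l'$. The
weights at an interface node $j$ have a sum bounded below by a positive constant.
They therefore contribute at least $c(u_j-u_l)^2-o(1)Q$, where $l$ is a neighbor
of $j$ and $c>0$. So the potential is strictly convex near the profile, modulo
rotation, which gives uniqueness and stability.
\end{proof}

This equilibrium is the synchronous state that we perturb. Suppose first that the
perturbed node is an interface node. Whatever it does, the external forces on a
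community have norm $O(\sqrt{m+1})$. Since $m+1=o(\lambda)$, Lemma~\ref{stiff}
gives $|z^\nu|=o(1)$ for all time. Summing~\eqref{swing} over $C_\nu$ gives
$n(\ddot\varphi_\nu+\alpha\dot\varphi_\nu)=O(m+1)$, so $\dot\varphi_\nu$ and
$\ddot\varphi_\nu$ are $o(1)$. It follows that
\begin{equation}\label{red}
\text{each $x_j$ obeys~\eqref{slow} with $P=P_j$, $Z=Z_j(\varphi)$ and
$\varepsilon=o(1)$.}
\end{equation}
The variable $\xi=\varphi+\dot\varphi/\alpha=\varphi+o(1)$ satisfies
\begin{align}
\alpha n\dot\xi&=2m\,[K_c-K\sin\varphi+o(1)]&&\text{(meshed)},\label{xiA}\\
\alpha n\dot\xi&=H+o(1)&&\text{(gatekeeper)},\label{xiB}
\end{align}
where, with $f=F_1-F_2$ and the index of the gatekeeper omitted,
\[
H=f+a_1\sin(x-\varphi/2)-a_2\sin(x+\varphi/2).
\]
None of these estimates depends on the size of the perturbation.

\subsection{Transition window in meshed grids}

For an interface node define the effective coupling
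\[
R_i(K)=|Z_i(\varphi^\circ)|
=k\sqrt{\tfrac12\Bigl[(1+\Phi)K^2+(1-\Phi)K\sqrt{K^2-K_c^2}\Bigr]} .
\]
It increases strictly with both $K$ and $\Phi$, and
$R_i(K_c)=K_c\sqrt{k_1^2+k_2^2}$.

\begin{theorem}\label{meshed}
Let $i$ be an interface node of a meshed grid, with threshold $\kappa$, and fix
$\Omega>|P_i|/\alpha$. Then $B_i(K)\to b(R_i(K))$ for every $K>K_c$ with
$R_i(K)\ne\kappa$. If $R_i(K_c)\ge\kappa$, then $\Delta K\to0$. Otherwise
$\Delta K\to\min(K^*,\Km)-K_c$, where
\begin{equation}\label{law}
K^*=\left(\frac{8K_0^4}{Y+\sqrt{Y^2-64\,\Phi K_0^4}}\right)^{1/2},\qquad
K_0=\frac\kappa k,
\end{equation}
and $Y=4(1+\Phi)K_0^2-(1-\Phi)^2K_c^2$. The value $K^*$ is strictly decreasing in
$\Phi$, and $K_0\le K^*\le\sqrt2\,K_0$.
\end{theorem}
\begin{proof}
Fix a small $\delta>0$. For large $n$, the right side of~\eqref{xiA} is positive
at $\xi=\varphi^\circ-\delta$ and negative at $\xi=\varphi^\circ+\delta$. Hence
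$\varphi=\varphi^\circ+o(1)$ for all time. By~\eqref{red} and
Lemma~\ref{robust}(i), each unperturbed interface node stays near its sink, so
its $x_j$ is bounded.

If $R_i(K)>\kappa$, Lemma~\ref{robust}(ii) shows that $x_i$ is bounded after
every perturbation. Thus $B_i(K)=1$ for large $n$, uniformly on compact sets of
such $K$.

If $R_i(K)<\kappa$, then by (P1) almost every perturbation lies in the basin of
the frozen sink or of the frozen cycle. Apply Lemma~\ref{robust}(i). For large
$n$, in the first case $x_i$ is bounded and the grid resynchronizes. In the
second case $|\dot\theta_i|$ eventually stays away from zero. Dominated
convergence gives $B_i(K)\to b(R_i(K))<1$.

Together with~\eqref{low}, this proves the limit of $\Delta K$, with $K^*$ the
solution of $R_i(K)=\kappa$. For $X=K^2$ this equation reads
$(1-\Phi)\sqrt{X(X-K_c^2)}=2K_0^2-(1+\Phi)X$. Squaring gives
$4\Phi X^2-YX+4K_0^4=0$. For $0<\Phi<1$ the larger root is at least
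$K_0^2/\sqrt\Phi>2K_0^2/(1+\Phi)$ and is spurious. The other root
is~\eqref{law}, which also covers $\Phi=0,1$. The last assertions follow from the
monotonicity of $R_i$ and from $Kk/\sqrt2\le R_i(K)\le Kk$.
\end{proof}

In particular, when $K_c/\sqrt2<\kappa/k\le K_c$, a fully consistent node has a
vanishing window, while an evenly divided node of the same degree and power has a
window of positive width.

\subsection{Transition window of a gatekeeper}

In a meshed grid the tie lines hold the lag $\varphi$ in place. A gatekeeper can
move it, and by~\eqref{key} its effective coupling can then fall to
$Kk\sqrt\Phi=|a_1-a_2|$. Define
\[
R_\pm=\sqrt{P^2+(c_1\pm c_2)^2}=|(F_1+\ii c_1)+(F_2\pm\ii c_2)| .
\]
For $K>K_c$, the triangle inequality gives $|a_1-a_2|\le R_-<R_+\le a_1+a_2$.
Also $R_-\ge P$ and $|Z(\varphi^\circ)|=R_+$.

\begin{theorem}\label{gate}
Let $i$ be the gatekeeper and let $K>K_c$.
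\begin{itemize}
\item[(a)] If $Kk\sqrt\Phi>\kappa$, then for large $n$ we have $B_i(K)=1$ for all
$\Omega$. This is uniform on compact sets of such $K$.
\item[(b)] If $R_-<\kappa<R_+$, then for large $n$ we have $B_i(K)<1$ for all
$\Omega>0$.
\item[(c)] If $R_-<\kappa<R_+$ and $\ln\Omega=s\alpha^2n$, where $s>0$ satisfies
$|Z(\varphi^\circ+sf)|<\kappa$, then $\limsup B_i(K)\le\frac12$.
\end{itemize}
Put $\kappa'=\sqrt{\kappa^2-P^2}-\max_\nu|F_\nu|$. If $\Phi>0$,
$K_c<\kappa'/(k\sqrt\Phi)$ and $\Km\ge\kappa/(k\sqrt\Phi)$, then for every
$\Omega>0$
\begin{equation}\label{sandwich}
\frac{\kappa'}{k\sqrt\Phi}-K_c\le\liminf\Delta K\le\limsup\Delta K
\le\frac{\kappa}{k\sqrt\Phi}-K_c .
\end{equation}
If $\Phi=0$, then for every sufficiently large $\Km$ we have $\Kh=\Km$ for large
$n$.
\end{theorem}

By~\eqref{kappa}, $\kappa'/\kappa=1-O(\alpha^2)$. Letting first $n\to\infty$ and
then $\alpha\to0$, with $\Km$ large enough to contain the window, we obtain
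\begin{equation}\label{root}
\Delta K\sim\frac{\pi^2P^2}{16\,\alpha^2\,k\sqrt\Phi}.
\end{equation}

\begin{proof}
\emph{Step 1: the force on the lag.} Write $R=|Z(\varphi)|$, $y=x-\arg Z$ and
$d=a_1^2-a_2^2$. The function $R(\varphi)$ is even and $2\pi$-periodic, and it
decreases from $a_1+a_2$ to $|a_1-a_2|$ on $[0,\pi]$. Since
$Z\,(a_1e^{-\ii\varphi/2}-a_2e^{\ii\varphi/2})=d-2\ii a_1a_2\sin\varphi$, we have
$H=f+(d\sin y-2a_1a_2\sin\varphi\cos y)/R$ when $R>0$. At the frozen sink and
saddle, $H$ therefore takes the values
\[
\hs=\frac{S-T}{R^2},\qquad \hd=\frac{S+T}{R^2},
\]
where $S=R^2f+dP$ and $T=2a_1a_2\sin\varphi\sqrt{R^2-P^2}$. We claim that
\begin{equation}\label{id}
T^2-S^2=R^2(R^2-R_-^2)(R_+^2-R^2).
\end{equation}
To check this, put $X=R^2-P^2$ and $\Sigma=a_1^2+a_2^2$. On the left use
$(2a_1a_2\sin\varphi)^2=2R^2\Sigma-R^4-d^2$. On the right use
$c_1^2+c_2^2=\Sigma-(P^2+f^2)/2$ and $c_1^2-c_2^2=d+fP$. Both sides become
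$R^2[2X\Sigma-XR^2-d^2-R^2f^2-2dfP]$. Hence
\begin{equation}\label{signs}
\hd(\varphi)>0>\hd(-\varphi),\qquad \hs(\varphi)<0<\hs(-\varphi)
\end{equation}
whenever $0<\varphi<\pi$ and $R_-<R(\varphi)<R_+$. Such values of $\varphi$
exist.

The synchronous state gives $\hs(\varphi^\circ)=0$, so $S=T>0$ there and
$\hd(\varphi^\circ)>0$. Just below $\varphi^\circ$ we have $R>R_+$, so $S>T$
by~\eqref{id}. Thus
\begin{equation}\label{restore}
\hs(\varphi^\circ-\delta)>0>\hs(\varphi^\circ+\delta)
\quad\text{for small }\delta>0 .
\end{equation}

\emph{Step 2: proof of (a).} Now $R(\varphi)>\kappa$ for all $\varphi$. By
Lemma~\ref{robust}(ii), the node eventually stays near the sink or near the
saddle. Then $\alpha n\dot\xi$ is as close as we wish to $\hs(\varphi)$ or to
$\hd(\varphi)$. By~\eqref{signs}, each of these periodic functions takes both
signs. So $\xi$ cannot increase past a point where the function is negative, or
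decrease past a point where it is positive. Hence $\varphi$ is bounded. So are
$\arg Z$ and $x$, and the grid resynchronizes.

\emph{Step 3: a rotating node traps the lag.} From now on assume
$R_-<\kappa<R_+$. Define $\varphi_\kappa\in(\varphi^\circ,\pi)$ by
$R(\varphi_\kappa)=\kappa$. The frozen cycle exists for $\varphi$ in
$I=(\varphi_\kappa,2\pi-\varphi_\kappa)$. Let $\mathcal C$ be a compact set of
states $(x,\dot x,\varphi)$ with $\varphi\in I$ and $(x,\dot x)$ in the basin of
that cycle. We claim that, for large $n$, a solution that enters $\mathcal C$
never resynchronizes.

Let $\bar h(\varphi)$ be the time average of $H$ over the frozen cycle. As
$\varphi$ approaches an end of $I$, (P3) shows that the cycle spends a fraction
of its period tending to one near the saddle. By~\eqref{signs}, $\bar h$ tends to
$\hd(\varphi_\kappa)>0$ at the left end and to $\hd(-\varphi_\kappa)<0$ at the
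right end. Choose a closed interval $J\subset I$ and $\gamma>0$ so that
$\bar h\ge3\gamma$ on a segment at the left end of $J$, $\bar h\le-3\gamma$ on a
segment at its right end, and the lags occurring in $\mathcal C$ lie between
these segments.

The periods are bounded on $J$. So there is $L$ such that every average of $H$
over a time $L$ on a frozen cycle is within $\gamma$ of $\bar h$. Apply
Lemma~\ref{robust}(i), with $\eta$ small depending on $L$, and then Gronwall's
inequality. After a delay $t_0$, and while $\varphi\in J$, the average of the
right side of~\eqref{xiB} over $[t,t+L]$ is within $2\gamma$ of
$\bar h(\varphi(t))$. During a time $t_0$ or $L$, $\xi$ changes by only $O(1/n)$.
It has a net increase over every interval of length $L$ spent in the left
segment, and a net decrease in the right one. It can therefore cross neither
segment. The node stays near the rotating cycle forever, which proves the claim.

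\emph{Step 4: proof of (b).} We reach the trap by a shooting argument of
Wa\.zewski's type~\cite{Wazewski}. Choose
$\varphi^\dagger\in(\varphi_\kappa,\pi)$ with $R(\varphi^\dagger)>R_-$. On a
neighborhood of $[\varphi^\circ,\varphi^\dagger]$ the saddle exists and $\hd>0$.
Let $x_s(\varphi)$ be its position and $\mu_+>0>\mu_-$ its eigenvalues, so that
$\mu_++\mu_-=-\alpha$. Introduce coordinates by
\[
(x-x_s,\dot x)=u_+(1,\mu_+)+u_-(1,\mu_-).
\]
In the square $|u_\pm|\le r$ we have $\dot u_\pm=\mu_\pm u_\pm+O(r^2)+o(1)$ and
$H=\hd+O(r)$. Fix $r$ small and take $n$ large. Inside the square,
$\dot\xi\ge c/n$ for some $c>0$. Solutions can leave it only through the faces
$u_+=\pm r$, and they do so transversally.

Consider the perturbations with zero frequency and $u_+=\rho\in[-r,r]$. They lie
in the square because $|u_-|=|\mu_+\rho/\mu_-|<r$. Stop each solution when it
first reaches $|u_+|=r$ or $\xi=\varphi^\dagger$. The stopping time is finite
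and, by transversality, continuous in $\rho$. So is the final value
$u_+^{\mathrm{fin}}(\rho)$, which equals $\pm r$ at $\rho=\pm r$. Let
$\rho^*=\sup\{\rho:u_+^{\mathrm{fin}}(\rho)<r\}$. Then
$u_+^{\mathrm{fin}}(\rho^*)=r$. Arbitrarily close to $\rho^*$ there are values
with $|u_+^{\mathrm{fin}}|<r$, and these stop at $\xi=\varphi^\dagger$. By
continuity, the solution with $\rho=\rho^*$ is on the face $u_+=r$ when
$\xi=\varphi^\dagger$.

As $r\to0$, the frozen orbits starting on this face leave a fixed neighborhood of
the saddle arbitrarily close to its forward unstable branch. Since
$P<R(\varphi^\dagger)<\kappa$, (P1) shows that the face lies in the basin of the
cycle for small $r$. Take $\mathcal C$ in Step~3 to be a small compact
neighborhood of this face at $\varphi=\varphi^\dagger$. By continuous dependence
on initial data, an open set of perturbations enters $\mathcal C$. Hence $B_i<1$.

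\emph{Step 5: proof of (c).} Fix $\delta\in(0,1)$ and an initial frequency
$\omega\in[\delta\Omega,\Omega]$. With $M=(P+Kk+1)/\alpha$, we have
$|\dot x-\omega e^{-\alpha t}|\le M$. Take a large constant $v\ge3M$ and put
$t^*=\alpha^{-1}\ln(\omega/v)=s\alpha n+O(1)$. On $[0,t^*]$, each angle
$\vartheta=x\mp\varphi/2$ satisfies $\dot\vartheta\ge v/2$ and
$|\ddot\vartheta+\alpha\dot\vartheta|\le C$. Therefore
\[
\left|\int_0^{t^*}\sin\vartheta\,dt\right|
=\left|\Bigl[\frac{\cos\vartheta}{\dot\vartheta}\Bigr]_0^{t^*}
+\int_0^{t^*}\frac{\ddot\vartheta\cos\vartheta}{\dot\vartheta^2}\,dt\right|
\le\frac{C'(1+t^*)}{v}.
\]
Equation~\eqref{xiB} gives $\varphi(t^*)=\varphi^\circ+sf+O(1/v)+o(1)$. For large
$v$ this lies, modulo $2\pi$, in a compact subset of $I$. Also
$2M\le\dot x(t^*)\le v+M$, which is above the cycle, whose velocity is at most
$(P+R)/\alpha$. By (P1) and Step~3, all these perturbations fail. They form a
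fraction $(1-\delta)/2$ of the total, and $\delta$ is arbitrary.

\emph{Step 6: the width.} Since $0\le a_\nu-c_\nu\le|F_\nu|$, we have
$|c_1-c_2|\le Kk\sqrt\Phi+\max_\nu|F_\nu|$. Let $\Phi>0$. Then $R_-<\kappa$ for
$K_c<K<\kappa'/(k\sqrt\Phi)$, while $R_->\kappa$ for $K>\kappa/(k\sqrt\Phi)$. The
supremum of the couplings with $R_-<\kappa$ lies between these two bounds, and
there $R_-=\kappa<R_+$. So (b) applies at couplings arbitrarily close to this
supremum. With (a) and~\eqref{low}, this proves~\eqref{sandwich}. If $\Phi=0$,
then $c_1-c_2=(F_2^2-F_1^2)/(c_1+c_2)\to0$ as $K\to\infty$. Thus
$R_-\to P<\kappa$ and $R_+\to\infty$, and (b) applies at $K=\Km$.
\end{proof}

The same estimates give a persistence property that we use below. Suppose that
the gatekeeper starts in a compact subset of the basin of the sink of
$Z(\varphi^\circ)$. During the delay $t_0$ of Lemma~\ref{robust}(i), $\xi$ moves
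by $O(1/n)$. Afterwards the node follows the sink, and~\eqref{restore} confines
$\xi$ to $[\varphi^\circ-\delta,\varphi^\circ+\delta]$. So $\varphi$ and $x$ are
bounded.

It follows that $B_i(K)\to1$ in case (b) if $\Omega$ is fixed. The upper part of
the window is then real but shallow: the failing perturbations have positive but
vanishing probability. Part (c) shows that it becomes deep when $n$ is comparable
to $\alpha^{-2}\ln\Omega$.

\subsection{Transition window of core nodes}

We next show that the wide windows just found coexist, in the same grid, with
vanishing ones.

\begin{theorem}\label{core}
Fix $\Omega$ and $\delta>0$. In both meshed and gatekeeper grids, for large $n$,
every core node has $B_i(K)=1$ for all $K\in[K_c+\delta,\Km]$. Hence
$\Delta K\to0$ for core nodes.
\end{theorem}
\begin{proof}
Let $i\in C_1$, and let $\psi$ and $z$ be the mean and the deviations of the
phases on $C_1\setminus\{i\}$. This graph has algebraic connectivity at least
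$\lambda-1$~\cite{Fiedler}. Put $y=\theta_i-\psi$, with $|y(0)|\le\pi$. Node $i$
exerts the force $K\sin(y-z_l)$ on node $l$. This differs from the common value
$K\sin y$ by at most $K|z_l|$, so its mean-zero part has norm at most $K|z|$.
Lemma~\ref{stiff} therefore applies with $G=O(\sqrt{m+1})$ and gives $|z|=o(1)$
for all time. It applies to $C_2$ as before.

Since $\sum_lz_l=0$, we have $\sum_l\sin(y-z_l)=(n-1)\sin y+O(|z|^2)$. Also
$\ddot\psi+\alpha\dot\psi=O(1)$. Thus
\[
\ddot y+\alpha\dot y+R\sin y=O(1),\qquad R=K(n-1).
\]
We show that $|y|<3\pi$. The function
$V=\frac12\dot y^2-R(1+\cos y)+\frac\alpha2\dot y\sin y$ satisfies
\[
\dot V\le-\tfrac\alpha4\bigl(\dot y^2+R\sin^2y\bigr)+M_1,
\]
where the constants $M_j$ do not depend on $n$. So $V$ decreases unless
$\dot y^2+R\sin^2y\le4M_1/\alpha$, and in that case $V$ is within some $M_2$ of
$0$ or of $-2R$. Since $V(0)\le(\Omega^2+\alpha\Omega)/2$, it follows that
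$V\le M_3$ always. Moreover, once $V\le-M_2-1$, this remains true.

To reach $3\pi$, the angle must first cross $[4\pi/3,5\pi/3]$. There, for large
$n$,
\[
\dot V\le-\tfrac\alpha8(\dot y^2+R\sin^2y)\le-\tfrac\alpha4\sqrt R\,|\dot y\sin y| .
\]
The crossing lowers $V$ by at least $\alpha\sqrt R/4$, so $V\le-M_2-1$ from then
on. But $V\ge0$ at $y=3\pi$, so this value is never reached. The same holds for
$-3\pi$.

Consequently $\varphi_1=\psi+y/n=\psi+o(1)$, and every member other than $i$
stays within $o(1)$ of its community's mean phase. The initial values of
$\varphi_1$ and $\dot\varphi_1$ are changed by $O(1/n)$. Node $i$ has no interface
neighbor and a bounded number of tie lines, so~\eqref{red}--\eqref{xiB} still
hold. All interface nodes start within $o(1)$ of their sinks. In a meshed grid,
the first paragraph of the proof of Theorem~\ref{meshed} bounds $\varphi$ and all
$x_j$. In a gatekeeper grid, the persistence property above does so. All phase
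differences are bounded, and the grid resynchronizes.
\end{proof}

\subsection{Example network analysis}

Take a meshed grid of two cliques with four interface nodes of equal $|P|$.
Choose $K_c=\kappa/4$ and $\Km>\kappa$. The standing assumptions hold, for
instance, for $\alpha=0.1$ and $|P|=1$, where~\eqref{kappa} gives
$\kappa\approx62$. Evaluating~\eqref{law} and Theorem~\ref{core} yields the
following limits.

\begin{center}
\begin{tabular}{lcc}
\hline
node & $\Phi$ & $\lim\Delta K/K_c$\\
\hline
core node & $1$ & $0$\\
$(k_1,k_2)=(4,0)$ & $1$ & $0$\\
$(k_1,k_2)=(3,1)$ & $1/4$ & $\sqrt{128/(71+\sqrt{945})}-1\approx0.122$\\
$(k_1,k_2)=(2,2)$ & $0$ & $2/\sqrt3-1\approx0.155$\\
dead end, $(k_1,k_2)=(1,0)$ & $1$ & $3$\\
\hline
\end{tabular}
\end{center}

Among the nodes of degree four, a lower consistency means a wider window, as
reported in Ref.~\cite{KLH}. The dead end, however, is perfectly consistent and
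has by far the widest window. So $\Delta K$ is not a function of $\Phi$ alone.

Now let the $(3,1)$ node be a gatekeeper, with $F_1=1$, $F_2=-2$ and $P=1$.
By~\eqref{sandwich}, its upper edge lies asymptotically between
$\frac12\sqrt{\kappa^2-1}-1$ and $\kappa/2$, compared with about $0.28\kappa$ in
the meshed grid. For the $(2,2)$ node the contrast is greater. Its upper edge is
about $0.29\kappa$ in the meshed grid, but as a gatekeeper its window extends to
any prescribed $\Km$ once the communities are large enough.

\section{Summary and discussions}

We have derived the basin stability transition window of core and interface nodes
in large two-community grids. All windows open at the same coupling, set by the
bottleneck between the communities, and those of core nodes close immediately.
The window of an interface node closes when its effective coupling~\eqref{key}
exceeds the pendulum threshold at the phase lags that the dynamics can sustain.
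Tie lines keep the lag below $\pi/2$, which gives~\eqref{law}. A rotating
gatekeeper lingers near its saddle, where its links push the communities toward
antiphase, and this gives the inverse square-root law~\eqref{root}.

These results prove the trend of Ref.~\cite{KLH} at fixed degree and power, and
they show how far it extends. They also provide a mechanism for the gatekeeper
effect and the dependence on power seen in Ref.~\cite{Gate}. The formulas require
only the node's power and link numbers, the net powers of the communities, the
number of tie lines and one scalar threshold.

Our theorems are asymptotic, and we give no explicit community size beyond which
they apply. They do not cover sparse networks such as the Chilean grid, chains of
adjacent interface nodes, or the particular detection algorithm of
Ref.~\cite{KLH}. Members that are not core nodes are also left open. A natural
next case is a gatekeeper between three or more communities. Its phasors can
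cancel exactly when no community holds a strict majority of its links, and we
conjecture that its window is then generically unbounded as the communities grow.

\end{document}
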